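\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\id}{id}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title[Embedding problems with abelian kernel]{Parameterizing solutions to Galois embedding problems with abelian kernel of any exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/F$ be cyclic of degree $p^n$ and let $q$ be any power of $p$. We parameterize the solutions to every embedding problem over $K/F$ whose kernel is abelian of exponent dividing $q$. When $K(\mu_q)/F$ is cyclic, which is automatic for $q=p$, we give necessary and sufficient norm conditions for solvability and a product formula for the number of solutions. For odd $p$ we prove that this is the exact range in which such a criterion exists, and we do so for every finite Galois group: Brauer classes decide weak solvability if $\Gal(K(\mu_q)/F)$ has cyclic Sylow $p$-subgroups, and in every other case no invariant with finitely many values decides it.
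\end{abstract}


\maketitle

\parskip=8pt plus 2pt minus 2pt

\section{Introduction}\label{sec:introduction}

Galois groups are often built in stages, and the passage from one stage to the next is an embedding problem. One is given a finite Galois extension $K/F$ with group $G$, together with an extension of finite groups
\begin{equation}\label{eq:problem}
1\longrightarrow M\longrightarrow \hat G\longrightarrow G\longrightarrow 1 .
\end{equation}
A \emph{weak solution} is a continuous homomorphism from the absolute Galois group $G_F$ to $\hat G$ which lifts $G_F\to G$. A \emph{solution} is a field cut out by a surjective weak solution. Two surjective weak solutions give the same field exactly when they differ by an element of $\Aut_G(\hat G)$, the group of automorphisms of $\hat G$ that induce the identity on $G$. We fix a prime $p$ and a power $q=p^m>1$, and we call (\ref{eq:problem}) a \emph{$q$-problem} if $M$ is abelian and $qM=0$.

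The case in which $q=p$ and $G\simeq\Z/p^n\Z$ is well understood. Following work of Waterhouse \cite{Wa} and of Min\'a\v{c} and Swallow \cite{MS}, Schultz showed in \cite[Th.~1.1]{Sc} that solutions correspond to certain submodules of the space $J(K)$ which parameterizes elementary $p$-abelian extensions of $K$. He combined this with the decomposition of $J(K)$ from \cite{MSS1,MSSauto} to decide solvability and count solutions. His argument uses the classification of $\F_p[G]$-modules, and for $(\Z/q\Z)[G]$-modules no classification is known in general. More recently Min\'a\v{c}, Schultz and Swallow decomposed $K^\times/K^{\times q}$ in \cite{MSS2}, and in \cite{MSS3} they related its exceptional summand to roots of unity that are norms and to embedding problems between cyclic groups. Those papers do not give a criterion or a count for a general kernel.

In this paper we treat all $q$-problems, without classifying their kernels. Put $J_q(K)=\Hom(G_K,\Z/q\Z)$, so that $J(K)=J_p(K)$, and put $M^\vee=\Hom(M,\Z/q\Z)$. Let $N=N_{K/F}:J_q(K)\to J_q(F)$ be corestriction and $\iota:J_q(F)\to J_q(K)$ restriction. If $u\in\ker(\iota\circ N)$, then $N(u)$ is a character of $G$.

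Let $G=\langle\sigma\rangle\simeq\Z/p^n\Z$ with $n\geq1$, and let $\hat\sigma\in\hat G$ lift $\sigma$. Our numerical results assume that $K(\mu_q)/F$ is cyclic. This holds if $q=p$, if $\mu_q\subseteq K(\mu_p)$, and in characteristic $p$. Let $E/F$ be the largest subextension of $K(\mu_q)/F$ of $p$-power degree, write $[E:F]=p^r$, and let $E_i\subseteq E$ have degree $p^i$ over $F$. (If $\mu_q\subseteq K(\mu_p)$, then $E=K$ and $r=n$.) Extend $\sigma$ to an automorphism of $K(\mu_q)$ of $p$-power order, acting on $\mu_q$ as the $d$th power. The arithmetic invariants we need are
$$D_i=\dim_{\F_p}N_{E_i/F}\big(J(E_i)\big),\qquad \nu_i=\left|\mu_q\cap N_{E(\mu_p)/E_i(\mu_p)}\big(E(\mu_p)^\times\big)\right|$$
for $0\leq i\leq r$. We set $D_{r+1}=0$, and in characteristic $p$ we take $d=1$ and $\nu_i=q$. If $F$ contains a primitive $p$th root of unity, $D_i$ is the dimension of $N_{E_i/F}(E_i^\times)F^{\times p}/F^{\times p}$.

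On the side of groups, write $M$ additively and put
$$\Psi_i=\sigma^{p^i}-d^{p^i},\qquad M_i=\ker(\Psi_i:M\to M),$$
so that $0=:M_{-1}\subseteq M_0\subseteq\cdots\subseteq M_r=M$. The element $\hat\sigma^{p^r}$ lies in $M$, and we consider the equations
\begin{equation}\label{eq:norm.equations}
\Psi_iv_i=\nu_i\cdot\hat\sigma^{p^r},\qquad v_i\in M,\quad 0\leq i<r.
\end{equation}
If they have solutions, put $g_i=v_i$, except that $g_0=v_0\hat\sigma$ when $p^r=2$ and $\nu_0=1$. Let $V$ be the Frattini quotient of $\hat G$. For $0\le i\le r$, let $a_i$ be the codimension in $V$ of the span of the images of $M_{i-1},g_0,\dots,g_{i-1}$, and let $b_i$ be the codimension of the span of the images of $M_i,g_0,\dots,g_{i-1}$. Since $v_j$ is unique modulo $M_j$, these numbers do not depend on the choice of the $v_j$.

\begin{theorem}\label{th:main}
Let $\Gal(K/F)=\langle\sigma\rangle\simeq\Z/p^n\Z$, and let (\ref{eq:problem}) be any $q$-problem.
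\begin{enumerate}
\item Its solutions are parameterized by the submodules $U\subseteq J_q(K)$ for which there is a $G$-isomorphism $f:M^\vee\to U$ such that
$$N(f(\chi))(\sigma)=\chi(\hat\sigma^{p^n})\quad\text{whenever }f(\chi)\in\ker(\iota\circ N).$$
\item Suppose that $K(\mu_q)/F$ is cyclic. A solution exists if and only if the equations (\ref{eq:norm.equations}) are solvable and $a_i\leq D_i$ for all $0\leq i\leq r$.
\item Suppose that $K(\mu_q)/F$ is cyclic and that a solution exists. If $J(F)$ is infinite and $M\neq0$, there are infinitely many solutions. If $J(F)$ is finite, the number of solutions is
$$\frac{1}{|\Aut_G(\hat G)|}\ \prod_{i=0}^{r}\left(|M_i|^{D_i-D_{i+1}}\prod_{k=b_i}^{a_i-1}\left(1-p^{k-D_i}\right)\right).$$
\end{enumerate}
\end{theorem}

Part (1) extends the parameterization of \cite{Sc} and is essentially formal. The substance lies in (2) and (3). For $q=p$ they apply to every field, and they cover split and nonsplit problems in one formula.

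The criterion yields automatic realizations which raise the exponent of the kernel. Suppose that $\mu_q\subseteq K(\mu_p)$, let $\mathfrak m=\langle p,\sigma-1\rangle$, and define
$$t_i=\dim_{\F_p}\frac{M_i+\mathfrak mM}{M_{i-1}+\mathfrak mM},\qquad \lceil M\rceil=\bigoplus_{i=0}^n\Big((\Z/q\Z)[G]/\langle\Psi_i\rangle\Big)^{t_i}.$$
The next result extends \cite[Th.~1.3]{Sc}.

\begin{theorem}\label{th:automatic}
Let $G=\Gal(K/F)\simeq\Z/p^n\Z$ and $\mu_q\subseteq K(\mu_p)$. If one of the embedding problems given by $M\rtimes G$, $\lceil M\rceil\rtimes G$ and $(\lceil M\rceil/p\lceil M\rceil)\rtimes G$ has a solution over $K/F$, then all three do.
\end{theorem}

One would like to drop the hypothesis on $K(\mu_q)/F$, and indeed to allow any finite group $G$. For odd $p$ we determine exactly how far this can be done. A \emph{type} is a subgroup $\Pi\leq G\times(\Z/q\Z)^\times$ which projects onto $G$. A $G$-extension $K/F$ of characteristic different from $p$ has type $\Gal(K(\mu_q)/F)$. We write $\mathcal S(K/F)$ for the set of isomorphism classes of $q$-problems that are weakly solvable over $K/F$.

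For general $G$, the role of (\ref{eq:norm.equations}) is played by the compatibility condition of Faddeev and Hasse (see \cite{ILF}). A $q$-problem with class $c\in H^2(G,M)$ is \emph{compatible} if, for each $H\leq\Pi$ and each $H$-map $\chi:M\to\mu_q$, the image of $c$ in $H^2(H,\mu_q)$ vanishes in the Brauer group of $K(\mu_q)^H$. Weakly solvable problems are compatible.

\begin{theorem}\label{th:dichotomy}
Let $p$ be odd, let $G$ be any finite group, and let $\Pi$ be a type. The following are equivalent.
\begin{enumerate}
\item The Sylow $p$-subgroups of $\Pi$ are cyclic.
\item Over every extension of type $\Pi$, every compatible $q$-problem is weakly solvable.
\item Only finitely many sets $\mathcal S(K/F)$ arise from extensions of type $\Pi$.
\end{enumerate}
If these conditions fail, there are $q$-problems $c_1,c_2,\dots$ and extensions $K_k/F_k$ of type $\Pi$, with $F_k$ countable and Hilbertian of characteristic $0$, such that over $K_k/F_k$ the problem $c_k$ has a solution while $c_1,\dots,c_{k-1}$ have no weak solution.
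\end{theorem}

For $G\simeq\Z/p^n\Z$, condition (1) says that $K(\mu_q)/F$ is cyclic. Hence the hypothesis in Theorem \ref{th:main} is sharp for odd $p$. Already for $G\simeq\Z/p\Z$ and $q=p^2$, no finite list of embedding problems or norm equations decides all $q$-problems over all fields. Dimensions of norm groups do not help, since they are all countably infinite for the fields $F_k$. On the positive side, Proposition \ref{prop:general.count} counts solutions for every $G$ satisfying (1), and Theorem \ref{th:sets} describes all the sets $\mathcal S(K/F)$ that occur for any type.

It is classical that compatibility is not always sufficient, and Yakovlev found the full obstruction (see \cite{Ya,ILF}). The implication (1)$\Rightarrow$(2) is a short consequence of a theorem of Endo and Miyata \cite{EM}, and may well be familiar to experts. The point of Theorem \ref{th:dichotomy} is the implication (3)$\Rightarrow$(1). Related results are Kang's characterization of groups with cyclic Sylow subgroups by retract rationality \cite{Ka}, and the determination by Merkurjev and Scavia of the problems with abelian kernel that are weakly solvable over all fields with enough roots of unity \cite{MeS}.

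Theorems \ref{th:main} and \ref{th:automatic}, and the implications (1)$\Rightarrow$(2)$\Rightarrow$(3), are proved for $p=2$ as well. We do not determine the exact range of (2) or (3) when $p=2$. Nor do we decide what happens outside (1) if one considers only fields with $J(F)$ finite.

Section \ref{sec:notation} collects the facts about modules that we use. In section \ref{sec:fields} we prove the parameterization and describe all weak solutions over a cyclic extension. In section \ref{sec:counting} we count the surjective ones, which gives Theorems \ref{th:main} and \ref{th:automatic}. Section \ref{sec:types} contains the proof of Theorem \ref{th:dichotomy}.

\section{Notation and permutation resolutions}\label{sec:notation}

Cocycles and cohomology of profinite groups are continuous. We identify a $q$-problem with its class $c\in H^2(G,M)$. It is weakly solvable if and only if $c$ vanishes in $H^2(F,M)$, and then the weak solutions form a torsor under $Z^1(G_F,M)$ (see \cite{Ho}). If $G=\langle\sigma\rangle$ is cyclic and $\Sigma=\sum_{g\in G}g$, then $H^2(G,M)=M^G/\Sigma M$, and $c$ is represented by $\hat\sigma^{|G|}$. The same element represents the restriction of $c$ to any subgroup.

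Let $\Pi$ be a finite group. A $\Pi$-module $A$ is \emph{$H^1$-trivial} if $H^1(H,A)=0$ for all $H\leq\Pi$. A \emph{lattice} is a $\Z_p[\Pi]$-module that is free of finite rank over $\Z_p$. A \emph{permutation lattice} is a finite direct sum of lattices $\Z_p[\Pi/H]$; these are $H^1$-trivial. We use the following $p$-adic form of the theorem of Endo and Miyata.

\begin{proposition}[{\cite[Th.~A]{TW}}]\label{prop:EM}
If $\Pi$ is a cyclic $p$-group, then every $H^1$-trivial lattice is a permutation lattice.
\end{proposition}

Let $X$ be a finite $\Z_p[\Pi]$-module. Following \cite{CS}, let $P$ be the direct sum of one copy of $\Z_p[\Pi/H]$ for each pair $(H,x)$ with $H\le\Pi$ and $x\in X^H$, and send the trivial coset in that copy to $x$. We call the resulting sequence
\begin{equation}\label{eq:resolution}
0\longrightarrow Q\longrightarrow P\longrightarrow X\longrightarrow0
\end{equation}
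the \emph{standard resolution} of $X$. Each map $P^H\to X^H$ is onto, so $Q$ is $H^1$-trivial. In particular $Q$ is a permutation lattice when $\Pi$ is a cyclic $p$-group.

\section{Abelian $p$-extensions of fields}\label{sec:fields}

\subsection{Classifying abelian extensions}

The map $u\mapsto N(u)(\sigma)$ takes the place of the index used in \cite{Wa,Sc}.

\begin{proof}[Proof of Theorem \ref{th:main}(1)]
Finite abelian extensions $L/K$ of exponent dividing $q$ correspond to finite subgroups $U=\Gal(L/K)^\vee$ of $J_q(K)$, and $L/F$ is Galois exactly when $U$ is a submodule. In that case the $G$-isomorphisms $f:M^\vee\to U$ are the duals of the $G$-isomorphisms $h:\Gal(L/K)\to M$.

Let $\tilde\sigma\in G_F$ lift $\sigma$. Then $h$ extends to an isomorphism $\Gal(L/F)\to\hat G$ over $G$ if and only if $h(\tilde\sigma^{p^n})-\hat\sigma^{p^n}\in\Sigma M$. By duality this means that $f(\chi)(\tilde\sigma^{p^n})=\chi(\hat\sigma^{p^n})$ whenever $\Sigma\chi=0$. Now $\iota\circ N$ acts on $J_q(K)$ as $\Sigma$. Moreover $N$ is dual to the transfer, which sends $\tilde\sigma$ to $\tilde\sigma^{p^n}$. This gives the stated condition.
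\end{proof}

\subsection{Computations with cocycles}

To treat all fields at once, define $\theta:G_F\to1+p\Z_p$ as follows. In characteristic $p$ let $\theta=1$. Otherwise let $\theta$ be the $p$-adic cyclotomic character divided by its prime-to-$p$ part. We write $X(\theta)$ for the twist of a module $X$ by $\theta$. Twisting has no effect on modules killed by $p$.

\begin{lemma}\label{le:H90}
Let $L/F$ be finite and separable. For every $a\geq1$ the map $H^1(L,\Z_p(\theta))\to H^1(L,(\Z/p^a\Z)(\theta))$ is onto. Consequently $H^2(L,\Z_p(\theta))$ is torsion-free and $H^1(L,(\Q_p/\Z_p)(\theta))$ is divisible.
\end{lemma}

\begin{proof}
In characteristic $p$ we have $H^2(L,\F_p)=0$, so characters can be lifted one step at a time. Otherwise $\theta$ is the cyclotomic character on $G_{L(\mu_p)}$, and the first claim holds over $L(\mu_p)$ by Kummer theory. It descends to $L$ because corestriction from an extension of degree prime to $p$ is onto. The long exact sequence now shows that $H^2(L,\Z_p(\theta))$ has no $p$-torsion. Finally, $H^1(L,(\Q_p/\Z_p)(\theta))$ is a quotient of $H^1(L,\Z_p(\theta))\otimes\Q_p/\Z_p$.
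\end{proof}

For the next proposition, $E/F$ is any finite Galois extension, with group $\Pi$. For a finitely generated $\Z_p[\Pi]$-module $X$ put $Z(X)=Z^1(G_F,X(\theta))$. This functor is left exact. Since coboundaries always lift, a surjection of modules that is onto on $H^1$ is also onto on $Z$. Let
$$T=Z(\Z_p[\Pi]),$$
where $\pi\in\Pi$ acts through right multiplication by $\pi^{-1}$. Expressing Hilbert's Theorem 90 as a lifting property of cocycles is an idea from \cite{La,EQ}. Its advantage here is that $T$ has no exceptional summand of the kind found in \cite{MSS1,MSS2}.

\begin{proposition}\label{prop:lattice}
The module $T$ is $H^1$-trivial, and $Z(X)\simeq(T\otimes X)^\Pi$ naturally for finite $\Z_p[\Pi]$-modules $X$. If $J(E)$ is finite, then $T$ is a lattice.
\end{proposition}

\begin{proof}
Clearly $T$ is torsion-free. By Lemma \ref{le:H90} and Shapiro's lemma, $T/p^aT=Z((\Z/p^a\Z)[\Pi])$. Hence $T\otimes X=Z(\Z_p[\Pi]\otimes X)$, where $G_F$ acts on the first factor only. The diagonal action of $\pi\in\Pi$ on the left side is induced by $g\otimes x\mapsto g\pi^{-1}\otimes\pi x$. The invariants of this action on $\Z_p[\Pi]\otimes X$ form a $G_F$-module isomorphic to $X$, through $x\mapsto\sum_g g\otimes g^{-1}x$. Thus $(T\otimes X)^\Pi=Z(X)$.

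For $H\leq\Pi$, the map $T^H\to(T/pT)^H$ is the map $Z(\Z_p[\Pi/H])\to Z(\F_p[\Pi/H])$, which is onto by Lemma \ref{le:H90}. So $H^1(H,T)$ has no $p$-torsion, and therefore vanishes.

Finally, $T/pT$ maps onto $H^1(F,\F_p[\Pi])=J(E)$ with finite kernel, and $\bigcap_ap^aT=0$. So $T$ is finitely generated if $J(E)$ is finite.
\end{proof}

\subsection{Weak solutions over cyclic extensions}

We return to the setting of Theorem \ref{th:main}(2). Let $\Pi=\Gal(E/F)=\langle\sigma\rangle$ and $H_i=\langle\sigma^{p^i}\rangle=\Gal(E/E_i)$. Modulo $q$, the character $\theta$ factors through $\Pi$ and sends $\sigma$ to $d$. A problem $\hat G\to G$ has the same weak solutions as $\hat G\times_G\Pi\to\Pi$, so we consider problems over $\Pi$.

\begin{proposition}\label{prop:weak}
For a $q$-problem $c\in H^2(\Pi,M)$ over $E/F$, the following are equivalent:
\begin{enumerate}
\item it is weakly solvable;
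\item for each $i$ and each $H_i$-map $\chi:M\to(\Z/q\Z)(\theta)$, the image of $c$ in $H^2(E_i,(\Z/q\Z)(\theta))$ is zero;
\item the equations (\ref{eq:norm.equations}) are solvable.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (1) implies (2). For the converse put $\mathbb D=(\Q_p/\Z_p)(\theta)$, and take the standard resolution of the $\Pi$-module $X=\Hom(M,\mathbb D)$. Dualizing it gives
$$0\longrightarrow M\longrightarrow\Hom(P,\mathbb D)\longrightarrow\Hom(Q,\mathbb D)\longrightarrow0.$$
Since $Q$ is a permutation lattice, $H^1(F,\Hom(Q,\mathbb D))$ is divisible by Lemma \ref{le:H90}. Since $qP\subseteq Q$, multiplication by $q$ on this group factors through the map from $H^1(F,\Hom(P,\mathbb D))$. That map is therefore onto, and $H^2(F,M)$ injects into
$$H^2(F,\Hom(P,\mathbb D))=\bigoplus_{(H_i,\chi)}H^2(E_i,\mathbb D).$$
The components of the image of $c$ come from the classes in (2). So (2) implies (1).

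In characteristic $p$ both (2) and (3) always hold. Otherwise the class in (2) may be tested over $E_i(\mu_p)$. There $(\Z/q\Z)(\theta)\simeq\mu_q$, and the class is that of the cyclic algebra given by $E(\mu_p)/E_i(\mu_p)$ and the root of unity $\chi(\hat\sigma^{p^r})$. This algebra splits exactly when the root of unity is a norm, that is, when $\chi(\nu_i\cdot\hat\sigma^{p^r})=0$. The maps $\chi$ in (2) are all the characters of $M/\Psi_iM$. So (2) says that $\nu_i\cdot\hat\sigma^{p^r}\in\Psi_iM$ for all $i$, which is no condition when $i=r$.
\end{proof}

Put $S_i=N_{E_i/F}(J(E_i))$ and $S_{r+1}=0$, so that $J(F)=S_0\supseteq\cdots\supseteq S_{r+1}$. By Shapiro's lemma, $S_i$ is the image of the map $Z(\F_p[\Pi/H_i])\to Z(\F_p)=J(F)$ induced by augmentation.

\begin{proposition}\label{prop:cocycles}
Let $\bar M_i$ be the image of $M_i$ in the Frattini quotient $V$ of $\hat G$. The image of $Z^1(G_F,M)$ in $\Hom(G_F,V)=J(F)\otimes V$ is $\sum_{i=0}^rS_i\otimes\bar M_i$. If $J(F)$ is finite, then
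$$|Z^1(G_F,M)|=\prod_{i=0}^r|M_i|^{D_i-D_{i+1}}.$$
\end{proposition}

\begin{proof}
Let $X=M(\theta^{-1})$, so that $Z(X)=Z^1(G_F,M)$ and $X^{H_i}=M_i$. In the standard resolution of $X$ the lattice $Q$ is a permutation lattice, so $H^2(F,Q(\theta))$ is torsion-free. The connecting map from $H^1(F,M)$ is therefore zero, and $Z(P)\to Z(X)$ is onto. On the summand of $P$ indexed by $(H_i,v)$, the map $P\to V$ is $y\mapsto\aug(y)\bar v$. By Lemma \ref{le:H90} this summand contributes $S_i\otimes\bar v$ to the image. This proves the first claim.

If $J(F)$ is finite, then the maximal pro-$p$ quotient of $G_F$ is finitely generated. So are its open subgroups, and hence $J(E)$ is finite. By Propositions \ref{prop:EM} and \ref{prop:lattice} we have $T\simeq\bigoplus_j\Z_p[\Pi/H_j]^{m_j}$ for some integers $m_j$, and $Z(Y)\simeq\bigoplus_j(Y^{H_j})^{m_j}$ naturally in the finite module $Y$. The augmentation $\F_p[\Pi/H_i]^{H_j}\to\F_p$ is nonzero exactly when $j\geq i$. Thus $D_i=\sum_{j\geq i}m_j$. Taking $Y=X$ gives the formula.
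\end{proof}

\section{Counting solutions}\label{sec:counting}

We now have to find the surjective maps among the weak solutions. This comes down to the following piece of linear algebra.

\begin{lemma}\label{le:flags}
Let $W=W_0\supseteq\cdots\supseteq W_{r+1}$ and $S_0\supseteq\cdots\supseteq S_{r+1}=0$ be $\F_p$-spaces, with $W$ finite. Let $\mathcal L$ be the space of linear maps $W\to S_0$ that send each $W_i$ into $S_i$, and let $f_0:W\to S_0$ be linear and injective on $W_{r+1}$. Put
$$C_i=W_i\cap f_0^{-1}(S_i),\quad a_i=\dim C_i,\quad b_i=\dim(C_i\cap W_{i+1}),\quad D_i=\dim S_i.$$
Then $f_0+\mathcal L$ contains an injection if and only if $a_i\leq D_i$ for $0\leq i\leq r$. If this holds and $S_0$ is finite, the proportion of injections in $f_0+\mathcal L$ is $\prod_{i=0}^r\prod_{k=b_i}^{a_i-1}(1-p^{k-D_i})$.
\end{lemma}

\begin{proof}
Every $f\in f_0+\mathcal L$ satisfies $C_i=W_i\cap f^{-1}(S_i)$. So the inequalities are necessary, and $f$ is injective on $W_i$ if and only if it is injective on $C_i$.

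For each $i\le r$ choose a basis of a complement to $W_{i+1}$ in $W_i$ that has $a_i-b_i$ of its vectors in $C_i$. An element $f$ of $f_0+\mathcal L$ agrees with $f_0$ on $W_{r+1}$. It is specified by independent choices of $f(x)\in f_0(x)+S_i$, one for each basis vector $x$ at each level $i$.

Make these choices for $i=r,r-1,\dots,0$ in turn, and suppose that $f$ is injective on $W_{i+1}$. The $a_i-b_i$ basis vectors in $C_i$ may be sent to arbitrary elements of $S_i$. The map is injective on $W_i$ exactly when these elements are independent modulo $f(C_i\cap W_{i+1})$, which has dimension $b_i$. Such a choice exists if $a_i\leq D_i$. In the finite case the proportion of such choices is $\prod_{k=b_i}^{a_i-1}(1-p^{k-D_i})$.
\end{proof}

Keep the setting of Theorem \ref{th:main}(2), and assume that the equations (\ref{eq:norm.equations}) are solvable. By Proposition \ref{prop:weak} there is a weak solution $\phi$. Let $W=\Hom(\hat G,\F_p)$ be the dual of $V$, and let $W_i\subseteq W$ be the annihilator of $M_{i-1}$. Each weak solution $\phi'$ induces a map $\phi'^*:W\to J(F)$. By the Burnside basis theorem, $\phi'$ is surjective if and only if $\phi'^*$ is injective.

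A basis of $W$ adapted to the $W_i$ shows that $\mathcal L=\sum_iS_i\otimes\bar M_i$. So by Proposition \ref{prop:cocycles}, the maps $\phi'^*$ fill out the coset $\phi^*+\mathcal L$, and each arises equally often. Also $\phi^*$ is injective on $W_{r+1}=\Hom(G,\F_p)$. It remains to find the spaces $C_i$, which we do by solving a second embedding problem.

\begin{lemma}\label{le:forced.norms}
Let $0\leq i\leq r$ and $x\in W_i$. Then $\phi^*(x)\in S_i$ if and only if $x(g_j)=0$ for all $j<i$.
\end{lemma}

\begin{proof}
The case $i=0$ is trivial, so let $i\geq1$. Write $\Psi=\sigma-1$ and $Y=\F_p[\Pi/H_i]=\F_p[\Psi]/\langle\Psi^{p^i}\rangle$. Let $\hat G_x\leq\hat G\times(Y\rtimes\Pi)$ consist of the triples $(g,y,\pi)$ such that $g$ and $\pi$ have the same image in $G$ and $x(g)=\aug(y)$. This is an extension of $\Pi$ by
$$M_x=\{(v,y)\in M\oplus Y:x(v)=\aug(y)\}.$$
A weak solution for $\hat G_x$ consists of a weak solution $\phi'$ for $\hat G$ and a lift of $\phi'^*(x)$ to $Z(Y)$. Since $x\in W_i$, we always have $\phi'^*(x)-\phi^*(x)\in S_i$. Hence $\hat G_x$ is weakly solvable if and only if $\phi^*(x)\in S_i$.

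The element $(\hat\sigma,x(\hat\sigma),\sigma)$ lifts $\sigma$, and its $p^r$th power is $(\hat\sigma^{p^r},x(\hat\sigma)\Psi^{p^r-1})\in M_x$. By Proposition \ref{prop:weak}, $\hat G_x$ is weakly solvable if and only if for each $j<r$ there is $(v,y)\in M_x$ with
$$\Psi_jv=\nu_j\cdot\hat\sigma^{p^r},\qquad\Psi^{p^j}y=\nu_jx(\hat\sigma)\Psi^{p^r-1}.$$
The first equation says that $v\in v_j+M_j$. For $j\geq i$ both sides of the second equation vanish, so there is no condition. For $j<i$ we have $x(v)=x(v_j)$, and the second equation says that
$$y\in\nu_jx(\hat\sigma)\Psi^{p^r-1-p^j}+\Psi^{p^i-p^j}Y.$$
All such $y$ have augmentation $0$, unless $p^r=2$ and $\nu_0=1$, in which case they all have augmentation $x(\hat\sigma)$. In either case the requirement $x(v)=\aug(y)$ reads $x(g_j)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(2) and (3)]
The equations (\ref{eq:norm.equations}) are necessary by Proposition \ref{prop:weak}, so assume that they are solvable. By Lemma \ref{le:forced.norms}, the numbers $a_i$ and $b_i$ that Lemma \ref{le:flags} attaches to $f_0=\phi^*$ are those of the introduction. Lemma \ref{le:flags} now gives (2). If $J(F)$ is finite, it also gives the proportion of weak solutions that are surjective, and Proposition \ref{prop:cocycles} gives the number of all weak solutions. Dividing their product by $|\Aut_G(\hat G)|$ yields the formula.

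Suppose that $J(F)$ is infinite, $M\neq0$ and $\phi$ is surjective. Choose $v\in M^G$ of order $p$. For each $\psi\in J(F)$ outside the finite space $\phi^*(W)$, twist $\phi$ by the cocycle $\psi\otimes v$. The resulting weak solution induces $x\mapsto\phi^*(x)+x(v)\psi$, which is injective. So there are infinitely many solutions.
\end{proof}

\begin{example}
Let $p$ be odd, $n=1$ and $q=p^2$, and suppose that $F$ contains a primitive $q$th root of unity. Let
$$\hat G=\langle\hat\sigma,y:\hat\sigma^{p^3}=y^p=1,\ y\hat\sigma y^{-1}=\hat\sigma^{1+p^2}\rangle,\qquad M=\langle\hat\sigma^p,y\rangle.$$
Here $M_0=\langle\hat\sigma^p\rangle$, $\Psi_0M=\langle\hat\sigma^{p^2}\rangle$ and $|\Aut_G(\hat G)|=p^4$. If $\nu_0=1$ there is no solution. Otherwise $a_0=b_0=2$ and $b_1=1$. If $\nu_0=p$, we may take $v_0=y^{\pm1}$, so $a_1=1$. Every weak solution is then surjective, and there are $p^{2D_0+D_1-4}$ solutions. If $\nu_0=p^2$, we may take $v_0=0$, so $a_1=2$, and there are $p^{2D_0-3}(p^{D_1-1}-1)$ solutions.
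\end{example}

\begin{proof}[Proof of Theorem \ref{th:automatic}]
For a split problem we take $\hat\sigma$ of order $p^n$ and all $v_i=0$. Then $V=M/\mathfrak mM\oplus\F_p\hat\sigma$. Hence $a_i=1+t_i+\cdots+t_n$, except that the term $1$ is absent when $i=1$, $p^n=2$ and $\nu_0=1$. So solvability depends on the kernel only through the $t_i$.

Let $X$ be either $(\Z/q\Z)[G]/\langle\Psi_j\rangle$ or its quotient $\F_p[G]/\langle(\sigma-1)^{p^j}\rangle$. Then $\Psi_i$ kills $X$ if $i\geq j$, and it kills no generator of $X$ if $i<j$. Therefore the three kernels in the theorem have the same $t_i$.
\end{proof}

\begin{example}
Let $p$ be odd and $q=p^{n+1}$, and suppose that $F$ contains a primitive $q$th root of unity. Let $\sigma$ act on $M=\Z/q\Z$ as $1+p$. Then $M_{n-1}=pM$, so $\lceil M\rceil=(\Z/q\Z)[G]$. Thus if the metacyclic group $M\rtimes G$, of order $p^{2n+1}$, is a Galois group over $F$, then so is the wreath product $(\Z/q\Z)\wr G$.
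\end{example}

We finish the section by allowing $G$ to be any finite group.

\begin{proposition}\label{prop:general.count}
Let $K/F$ be a finite Galois extension of characteristic different from $p$. Put $E=K(\mu_q)$, and suppose that $\Pi=\Gal(E/F)$ has cyclic Sylow $p$-subgroups. Then every compatible $q$-problem is weakly solvable. If $J(E)$ is finite, then the lattice $T$ of $E/F$ is a direct summand of a permutation lattice, and the number of solutions to a $q$-problem (\ref{eq:problem}) is
$$\frac1{|\Aut_G(\hat G)|}\sum_B\operatorname{M\ddot ob}(B,\hat G)\,\left|\big(T\otimes(B\cap M)(\theta^{-1})\big)^\Pi\right|.$$
Here $\operatorname{M\ddot ob}$ is the M\"obius function of the subgroup lattice, and $B$ runs over the subgroups of $\hat G$ for which $B\to G$ is onto and compatible.
\end{proposition}

\begin{proof}
Let $F'$ be the fixed field of a Sylow $p$-subgroup of $\Pi$. It contains $\mu_p$, and $H^2(F,M)\to H^2(F',M)$ is injective. If $E=F'$ the first claim is clear. Otherwise it follows from Proposition \ref{prop:weak} for the cyclic extension $E/F'$.

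By Propositions \ref{prop:EM} and \ref{prop:lattice}, the restriction of $T$ to the Sylow subgroup is a permutation lattice, and $T$ is a summand of the lattice induced from this restriction. The number of weak solutions with image inside a subgroup $B$ is $|Z^1(G_F,B\cap M)|$ if $B\to G$ is onto and compatible, and is $0$ otherwise. Proposition \ref{prop:lattice} and P.~Hall's inversion over subgroups \cite{Ha} give the formula.
\end{proof}

Permutation lattices have only finitely many indecomposable summands up to isomorphism. So the count again depends on finitely many numerical invariants of $K/F$.

\section{Embedding problems over extensions of a given type}\label{sec:types}

In this section $p$ is odd and $\Pi\leq G\times(\Z/q\Z)^\times$ is a type. We write $\mu$ for $\Z/q\Z$ with $\Pi$ acting through the second projection.

\subsection{Classifying the sets of solvable problems}

For a finite $(\Z/q\Z)[\Pi]$-module $M$, put $M'=\Hom(M,\mu)$. There is a natural map
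$$\omega:H^2(\Pi,M)=H^2(\Pi,\Hom(M',\mu))\longrightarrow\Ext^2_\Pi(M',\mu),$$
where $\Ext_\Pi$ is taken over $\Z[\Pi]$. It is the edge map obtained by tensoring with $M'$ and applying the evaluation $M\otimes M'\to\mu$. We regard $q$-problems over $G$ as problems over $\Pi$ by inflation.

\begin{definition*}
A \emph{test module} is an $H^1$-trivial $\Pi$-module $A$ together with a $\Pi$-map $\rho:\mu\to A$. It \emph{solves} $c\in H^2(\Pi,M)$ if $\rho_*\omega(c)=0$ in $\Ext^2_\Pi(M',A)$.
\end{definition*}

If $A$ solves $c$, then it solves the image of $c$ under any map of kernels. It solves a direct sum of problems exactly when it solves each of them.

The first half of the next theorem is Yakovlev's criterion \cite{Ya}. The second half uses the twisted multiplicative fields of Saltman \cite{Sa}.

\begin{theorem}\label{th:sets}
If $K/F$ has type $\Pi$, then $\mathcal S(K/F)$ is the set of $q$-problems solved by the test module $K(\mu_q)^\times$. Conversely, the set of $q$-problems solved by any test module equals $\mathcal S(K/F)$ for some $K/F$ of type $\Pi$, with $F$ countable and Hilbertian of characteristic $0$.
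\end{theorem}

\begin{proof}
Put $E=K(\mu_q)$ and let $F_s$ be a separable closure. Since $F_s^\times$ is $p$-divisible, the edge map $H^2(F,M)\to\Ext^2_{G_F}(M',F_s^\times)$ is bijective. Since $H^1(E,F_s^\times)=0$, the spectral sequence
$$\Ext^i_\Pi(M',H^j(E,F_s^\times))\Longrightarrow\Ext^{i+j}_{G_F}(M',F_s^\times)$$
shows that $\Ext^2_\Pi(M',E^\times)$ injects into the same group. (See \cite[Ch.~I, \S0]{Mi} for both spectral sequences.) This proves the first claim.

For the converse, let $(A,\rho)$ be a test module. Let $\Pi$ act on $k_0=\Q(\mu_q)$ through its image $\Delta$ in $(\Z/q\Z)^\times$, and identify $\mu$ with $\mu_q$. We first extend $\rho$ to $k_0^\times$. The preimage of $\Delta$ in $(\Z/pq\Z)^\times$ is cyclic of order $p|\Delta|$, and we choose a prime $\ell$ that generates it. Then $\Q_\ell(\mu_q)/\Q_\ell$ is unramified with group $\Delta$, and the $p$-primary part of the multiplicative group of its residue field is exactly $\mu_q$. Removing powers of $\ell$, reducing, and projecting to the $p$-primary part gives a $\Pi$-equivariant retraction $k_0^\times\to\mu_q$. We compose it with $\rho$.

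There are countably many $q$-problems $c$ solved by $A$. For each, choose an exact sequence $0\to Y_c\to P_c\to P'_c\to M'\to0$ with $P_c$ and $P'_c$ free of finite rank over $\Z[\Pi]$, and a map $f_c:Y_c\to\mu$ that represents $\omega(c)$. By assumption $\rho f_c$ extends to $P_c$. Form the pushout of $\bigoplus_cY_c\hookrightarrow\bigoplus_cP_c$ along $\sum_cf_c:\bigoplus_cY_c\to k_0^\times$, and let $A_1$ be its direct sum with $\Z[\Pi]\oplus\Z$. Then $A_1$ contains $k_0^\times$, and $A_1/k_0^\times$ is free abelian. Each of the classes $\omega(c)$ vanishes in $\Ext_\Pi^2(M',A_1)$, and $\rho$ extends to $A_1$.

Take the group algebra $k_0[A_1]$ and identify the subgroup $k_0^\times$ of $A_1$ with the scalars. The result is a Laurent polynomial ring over $k_0$ in countably many variables. It is a unique factorization domain with unit group $A_1$, and $\Pi$ acts faithfully on it. Let $E$ be its field of fractions. The group $E^\times/A_1$ is free abelian on the nonzero principal prime ideals, which $\Pi$ permutes. So $\Ext^1_\Pi(E^\times/A_1,A)$ is a product of groups $H^1(H,A)$, and it vanishes. Thus $\rho$ factors as
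$$\mu\longrightarrow A_1\longrightarrow E^\times\longrightarrow A,$$
and $E^\times$ solves the same $q$-problems as $A$.

Let $F=E^\Pi$, and let $K$ be the fixed field of $\ker(\Pi\to G)$. This kernel acts faithfully on $\mu_q$, so $E=K(\mu_q)$ and $K/F$ has type $\Pi$. The summand $\Z$ of $A_1$ makes $F$ a rational function field in one variable over a subfield, so $F$ is Hilbertian.
\end{proof}

By Ikeda's theorem, a weakly solvable problem with abelian kernel over a Hilbertian field has a solution (see \cite[\S16.4]{FJ}). So for the fields just constructed, $\mathcal S(K/F)$ is also the set of $q$-problems that have a solution. Applying Ikeda's theorem to the groups $\F_p[\Pi]^k\rtimes\Pi$ also shows that $N_{E/F}(J(E))$ is infinite, as we claimed in the introduction.

\subsection{Computations for groups of order $p^2$}

\begin{proposition}\label{prop:families}
Suppose that $\Pi\simeq\Z/p\Z\times\Z/p\Z$. There are $q$-problems $c_1,c_2,\dots$ over $G$ and test modules $A_1,A_2,\dots$ such that $A_k$ solves $\alpha^*c_k$ for every $\alpha\in\Aut(G)$, and $A_k$ solves no $c_j$ with $j<k$.
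\end{proposition}

The proof depends on the action of $\Pi$ on $\mu$. In the first case we use an integral form of Carlson's modules \cite{Ca}.

\begin{proof}[Proof when $\Pi$ acts trivially on $\mu$]
Here $\Pi=G$. As $p$ is odd, we have
$$H^*(G,\Z)=\Z[y_1,y_2,w]/\langle py_1,py_2,pw,w^2\rangle$$
with $\deg y_i=2$ and $\deg w=3$ (see \cite{Le}). Consider the Dickson invariant
$$\zeta=\frac{y_1^{p^2}y_2-y_1y_2^{p^2}}{y_1^py_2-y_1y_2^p}=\prod_{a\in\F_{p^2}\setminus\F_p}(y_1-ay_2),$$
of cohomological degree $e=2(p^2-p)$. It is fixed by $\Aut(G)$, and its restriction to each subgroup of order $p$ is nonzero.

Let $\Omega^j$ be the $j$th syzygy in a resolution of $\Z$ by free $\Z[G]$-modules of finite rank. We may view $\zeta^k$ as an element of $\Ext^2_G(\Omega^{ek-2},\Z)=H^2(G,\Hom(\Omega^{ek-2},\Z))$. Let $c_k$ be its reduction modulo $q$, so that $M'=\Omega^{ek-2}\otimes\mu$. The module $\Z[G]\otimes\mu$ has projective dimension $1$. Dimension shifting therefore gives $\Ext^2_G(M',A)\simeq\Ext^{ek}_G(\mu,A)$, and a test module $(A,\rho)$ solves $c_k$ if and only if
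$$\zeta^k\cdot\rho=0\quad\text{in }\Ext_G^{ek}(\mu,A).$$
The same criterion applies to $\alpha^*c_k$, which is obtained from $\alpha^*\zeta=\zeta$ and another resolution.

Fix $k$. Represent $\zeta^k$ by an extension $0\to\Z\to L\to\Omega^{ek-1}\to0$, and put $X=L\otimes\mu$. The class $\zeta^k$ vanishes in $H^{ek}(G,L)$, so it annihilates the inclusion $\mu\to X$. For each $H\le G$ there is a long exact sequence of Tate groups
\begin{equation}\label{eq:tate}
\cdots\longrightarrow\hat H^{i-ek}(H,\mu)\xrightarrow{\ \pm\zeta^k\ }\hat H^i(H,\mu)\longrightarrow\hat H^i(H,X)\longrightarrow\cdots.
\end{equation}
If $|H|=p$, multiplication by $\zeta^k$ is bijective, so $H^1(H,X)=0$. Use generators of $H^1(G,X)$ to form an extension $0\to X\to A_k\to\Z^b\to0$ whose connecting map $\Z^b\to H^1(G,X)$ is onto. Then $A_k$ is $H^1$-trivial. With the inclusion $\rho:\mu\to A_k$, it solves every $\alpha^*c_k$.

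Suppose that $A_k$ solves $c_j$. Then $\zeta^j$ vanishes in $H^{ej}(G,A_k)$, so its image in $H^{ej}(G,X)$ comes from $H^{ej-1}(G,\Z^b)$. Every integral class of odd degree is killed by $w$. Hence $w\zeta^j$ vanishes in $H^*(G,X)$, and so does $y_1^{ek}w\zeta^j$. By (\ref{eq:tate}),
$$y_1^{ek}w\zeta^j=\zeta^kv\quad\text{in }H^*(G,\mu)$$
for some $v$ of positive degree. For $i>0$ the sequence
$$0\to H^i(G,\Z)\to H^i(G,\mu)\to H^{i+1}(G,\Z)\to0$$
is exact, and multiplication by $\zeta$ is injective on $H^{>0}(G,\Z)$. So $v$ is an integral class, and the equation holds in $H^*(G,\Z)$. Thus $\zeta^k$ divides $y_1^{ek}\zeta^j$ in $\F_p[y_1,y_2]$, which forces $j\geq k$.
\end{proof}

The second case includes $G\simeq\Z/p\Z$, and its kernels are quite explicit.

\begin{proof}[Proof when $\Pi$ acts nontrivially on $\mu$]
Put $s=q/p$. Then $p$ divides $s$, and $g\in\Pi$ acts on $\mu$ as $1+s\kappa(g)$ for a nonzero character $\kappa:\Pi\to\F_p$. The kernel of $\kappa$ injects into $G$, so some character $\psi$ of $G$ is independent of $\kappa$. Let $\sigma,\gamma$ be the basis of $\Pi$ dual to $\psi,\kappa$. Put
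$$\epsilon=\gamma-1-s\in\Z_p[\Pi].$$
This element is invertible in $\Q_p[\Pi]$. Since $(1+s)^p-1$ is $q$ times a $p$-adic unit, the ring $R=\Z_p[\Pi]/\langle\epsilon\rangle$ equals $(\Z/q\Z)[\langle\sigma\rangle]$. All modules in this proof are $\Z_p[\Pi]$-modules, and we take $\Ext$ over that ring. This does not change $\Ext$ when the first argument is finite.

For a character $\chi:\Pi\to\F_p$, let $g$ act on $(\Z/q\Z)[z]/\langle z^k\rangle$ as $1-s\chi(g)z$. Let $c_k(\chi)$ be the problem with this kernel which is the image of the Bockstein $\beta\chi\in H^2(\Pi,\Z)$ under $1\mapsto z^{k-1}$. We put $c_k=c_k(\psi)$. This is a problem over $G$, and $\alpha^*c_k=c_k(\psi\circ\alpha)$.

Pair two polynomials by taking the coefficient of $z^{k-1}$ in their product. This identifies the module $M'$ for $c_k(\chi)$ with
$$X_k(\chi)=(\Z/q\Z)[z]/\langle z^k\rangle,\qquad g\text{ acting as }1+s(\kappa(g)+\chi(g)z).$$
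If $\pi:X_k(\chi)\to\mu$ is evaluation at $z=0$, then $\omega(c_k(\chi))=\pi^*(\beta\chi\cdot\id_\mu)$. We write $X_k=X_k(\psi)$, which is an $R$-module.

\emph{Step 1: a test module $(A,\rho)$ that solves $c_k$ solves every $c_k(\chi)$.} Over $\Z_p[\Pi/\langle\sigma\rangle]$ the module $\mu$ is the quotient by the non-zero-divisor $\epsilon$, so it has projective dimension $1$. The class $\beta\kappa\cdot\id_\mu\in\Ext^2(\mu,\mu)$ is inflated from $\Pi/\langle\sigma\rangle$, and so it is zero. Write $\chi=a\kappa+b\psi$ with $0\leq a,b<p$. Then $\omega(c_k(\chi))=b\,\pi^*(\beta\psi\cdot\id_\mu)$, and we may assume that $b\neq0$.

Let $\mathcal O=\Z_p[y]/\langle y^k\rangle$ and $L=\mathcal O[t]/\langle pt,t^2\rangle$, with $g$ acting on $L$ as $1+t(\kappa(g)+\psi(g)y)$. The ring map
$$L\longrightarrow X_k(\chi),\qquad y\mapsto\frac{bz}{1+az},\quad t\mapsto s(1+az)$$
is equivariant, and it identifies $\mathcal O/q\mathcal O$ with $X_k(\chi)$. Choose $u\in\mathcal O^\times$ with image $1+az$. Since $p(t-su)=-qu$, the kernel of the map is $\mathcal O\cdot(t-su)$. This kernel is free over $\Z_p$ and is killed by $t$, so it is a trivial lattice. As $H^1(\Pi,A)=0$, the map $\Ext^2(X_k(\chi),A)\to\Ext^2(L,A)$ is injective. The composite $L\to X_k(\chi)\to\mu$ sends $y$ to $0$ and $t$ to $s$, whatever $a$ and $b$ are. So $A$ solves $c_k(\chi)$ if and only if the pullback of $\rho_*(\beta\psi\cdot\id_\mu)$ to $L$ vanishes, and this condition is the same as for $\chi=\psi$.

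\emph{Step 2: construction of $A_k$.} Let $B=(\sigma-1)R$, and let $\eta\in\Ext^1(B,\mu)$ be the class of $0\to\mu\to R\xrightarrow{\sigma-1}B\to0$. Up to sign, $\beta\psi\cdot\id_\mu$ is obtained by splicing this sequence with $0\to B\to R\xrightarrow{\aug}\mu\to0$. Form the fiber products $Y_j=R\times_\mu X_j$, which lie in exact sequences
$$0\longrightarrow B\longrightarrow Y_j\longrightarrow X_j\longrightarrow0.$$
If $\partial_j:\Ext^1(B,-)\to\Ext^2(X_j,-)$ is the connecting map, then $\omega(c_j)=\pm\partial_j\eta$.

Fix $k$. Take the standard resolution $0\to Q\to P\to Y_k\to0$, and let $\xi\in\Ext^1(B,Q)$ be the restriction of its class to $B$. Write $Q=P'/Q'$ with $P'$ free of finite rank, and put $A_k=(P'\otimes\Q_p)/Q'$. Then $A_k/Q=P'\otimes\Q_p/\Z_p$ is an injective module. Hence $A_k$ is $H^1$-trivial, and $\Ext^2(X_j,Q)\to\Ext^2(X_j,A_k)$ is injective. Moreover $\Ext^1(R,A_k)=A_k/\epsilon A_k=0$. So the image of $\xi$ in $\Ext^1(B,A_k)$ equals $\rho_*\eta$ for some $\rho:\mu\to A_k$.

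The test module $(A_k,\rho)$ therefore solves $c_j$ if and only if $\partial_j\xi=0$, that is, if and only if $\xi$ extends to a class in $\Ext^1(Y_j,Q)$. In particular it solves $c_k$.

\emph{Step 3: a thickening of $Y_k$.} Let
$$\Lambda=\Z_p[t]/\langle pt,(t-s)^2\rangle=\Z_p[t]/\langle pt,t^2+s^2\rangle.$$
As a group $\Lambda\simeq\Z/ps^2\Z\oplus\Z/p\Z$, of order $q^2$, and $\Lambda/(t-s)\Lambda=\Z/q\Z$. So the kernel and the image of $t-s$ on $\Lambda$ coincide. Since $pt=t^3=0$ and $p\geq3$, we have $(1+tf)^p=1$ for every $f\in\Lambda[z]$.

We can therefore let $\gamma$ act as $1+t$ on $\tilde R=\Lambda[\langle\sigma\rangle]$ and on $\tilde X=\Lambda[z]/\langle z^k\rangle$, and let $\sigma$ act on $\tilde X$ as $1+tz$. The module $\tilde Y=\tilde R\times_\Lambda\tilde X$ is free over $\Lambda$, the element $\epsilon$ acts on it as $t-s$, and $\tilde Y/\epsilon\tilde Y=Y_k$. We obtain an extension
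\begin{equation}\label{eq:thickening}
0\longrightarrow Y_k\longrightarrow\tilde Y\longrightarrow Y_k\longrightarrow0
\end{equation}
in which multiplication by $\epsilon$ induces the identity from the quotient to the submodule.

We claim that $\tilde Y^H\to Y_k^H$ is onto for every $H\leq\Pi$. This is clear for $H=1$. For $H=\langle\gamma\rangle$ we have $Y_k^H=pY_k$, and $\gamma$ fixes $p\tilde Y$.

Let $H=\langle\sigma\gamma^a\rangle$ with $0\le a<p$. Then $R$ is free over $(\Z/q\Z)[H]$, so each element of $R^H$ is an $H$-norm. Norms in $Y_k$ lift to norms in $\tilde Y$. After subtracting a norm, we may therefore assume that the given fixed element lies in $0\times zX_k$, where $\sigma\gamma^a-1$ acts as $s(z+a)$. If $a\neq0$, the element lies in $pzX_k$, and $pz\tilde X$ is fixed by $\Pi$. If $a=0$ and $k>1$, it may also involve a multiple of $z^{k-1}$, and $z^{k-1}\in\tilde X$ is fixed by $\sigma$.

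Finally let $H=\Pi$, and put $\Sigma=1+\sigma+\cdots+\sigma^{p-1}$. Then $R^\Pi$ is generated by $p\Sigma$, and $p\Sigma\cdot(1,1)$ is fixed by $\Pi$ in $\tilde Y$. After subtracting a multiple of this element, we are again left with an element of $pzX_k$. This proves the claim.

Since $P$ is a permutation lattice, the claim shows that $P\to Y_k$ lifts to $\tilde Y$. The lift restricts to a map $h:Q\to Y_k$ which carries the class of the standard resolution to the class of (\ref{eq:thickening}).

\emph{Step 4: if $A_k$ solves $c_j$, then $j\geq k$.} Let $\xi'\in\Ext^1(Y_j,Q)$ extend $\xi$. In an extension representing $h_*\xi'\in\Ext^1(Y_j,Y_k)$, multiplication by $\epsilon$ induces an $R$-map $\varphi:Y_j\to Y_k$. On $B$, the class $h_*\xi'$ agrees with the class of (\ref{eq:thickening}). So $\varphi$ is the identity on $B$.

Write $\varphi(1,1)=(f,x)$. The element $\Sigma$ acts on $X_j$ and $X_k$ as $p+s\binom p2z=p$. Hence $(\Sigma-p)(1,1)=(\Sigma-p,0)$ lies in $B$, and $(\Sigma-p)f=\Sigma-p$. Reducing modulo $p$ gives $\aug(f)\equiv1$. So $x$, whose constant term is $\aug(f)$, is a unit of $X_k$.

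The induced map $\bar\varphi:X_j\to X_k$ sends $1$ to $x$ and commutes with $\sigma-1=sz$. Since $X_k$ is free over $\Z/q\Z$, the map $\bar\varphi$ commutes with $z$ modulo $p$. Thus $z^jx\equiv\bar\varphi(z^j)=0\pmod p$, and $j\geq k$.
\end{proof}

\subsection{Moving to arbitrary groups}

\begin{proof}[Proof of Theorem \ref{th:dichotomy}]
Proposition \ref{prop:general.count} shows that (1) implies (2). The set of compatible problems is determined by the kernels of the maps from the finite groups $H^2(H,\mu)$, for $H\leq\Pi$, to the corresponding Brauer groups. There are finitely many possibilities for these kernels, so (2) implies (3). Neither argument needs $p$ to be odd.

Suppose that (1) fails. As $p$ is odd, $\Pi$ has a subgroup $\Pi_0\simeq\Z/p\Z\times\Z/p\Z$. It is a type for its image $G_0$ in $G$. Take $c_k$ and $A_k$ from Proposition \ref{prop:families} for $\Pi_0$. Put $\tilde A_k=\Coind_{\Pi_0}^\Pi A_k$, with the map $\mu\to\tilde A_k$ adjoint to $\rho$. By Mackey's formula and Shapiro's lemma, $\tilde A_k$ is a test module, and it solves a problem exactly when $A_k$ solves the restriction of that problem to $G_0$.

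Let $M$ be the kernel of $c_k$, and let $\tilde c_k\in H^2(G,\Coind_{G_0}^GM)$ correspond to $c_k$ under Shapiro's lemma. Its restriction to $G_0$ is a direct sum indexed by the double cosets $G_0gG_0$. The summand for $g$ is coinduced from $H=G_0\cap gG_0g^{-1}$, and it corresponds to the pullback of $c_k$ along $h\mapsto g^{-1}hg$. Since $G_0$ is elementary abelian, this injection $H\to G_0$ extends to an automorphism $\alpha$ of $G_0$. The summand is then the image of $\alpha^*c_k$ under the natural map $\alpha^*M\to\Coind_H^{G_0}\alpha^*M$. So $\tilde A_k$ solves $\tilde c_k$.

On the other hand, $c_j$ is a summand of the restriction of $\tilde c_j$, so $\tilde A_k$ does not solve $\tilde c_j$ for $j<k$. Theorem \ref{th:sets} and Ikeda's theorem now give extensions $K_k/F_k$ with the stated properties for the problems $\tilde c_k$. The sets $\mathcal S(K_k/F_k)$ are pairwise distinct, so (3) fails.
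\end{proof}

\end{document}
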